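\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Complemented subspaces of Ces\`aro and Tandori spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study arbitrary complemented subspaces of the Ces\`aro space $Ces_\infty\simeq l_\infty(l_1)$ and of the Tandori space $\widetilde{L_1}\simeq l_1(l_\infty)$. The space $\widetilde{L_1}$ has, up to isomorphism, exactly six infinite-dimensional complemented subspaces. A complemented subspace of $Ces_\infty$ is isomorphic either to $Ces_\infty$, or to $W$, or to $W\oplus l_\infty$, where $W$ is a subspace of an $L_1$-space. If $W$ has a basis, or merely the $\pi$-property, then it satisfies Grothendieck's theorem. The last result comes from a general criterion for complemented subspaces of finite-dimensional Banach lattices.
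\end{abstract}

\section{Introduction and contents}

Astashkin, Le\'snik and Maligranda \cite{ALM} proved that the Ces\`aro function space $Ces_\infty$ is isomorphic to the sequence space $ces_\infty$, but not to its K\"othe dual, the Tandori space $\widetilde{L_1}$. Their results show that $Ces_\infty\simeq l_\infty(l_1)$ and $\widetilde{L_1}\simeq l_1(l_\infty)$, and that wide classes of Ces\`aro--Marcinkiewicz and Tandori--Lorentz spaces fall into these two isomorphism classes. The proofs rest on finding, or excluding, particular complemented subspaces; the non-isomorphism uses the work of Cembranos and Mendoza \cite{CM}. In this paper we ask what all the complemented subspaces of the two spaces are.

Complete answers to questions of this kind are rare. The classical ones are due to Pe{\l}czy\'nski \cite{Pe} for $l_p$ and $c_0$ and to Lindenstrauss \cite{Li} for $l_\infty$; for the short list of $C(K)$-spaces where the answer is known see \cite{JKS}. The work closest to ours is the memoir of Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT}. It describes those complemented subspaces of $c_0(l_1)$ and $l_1(c_0)$ which have an unconditional basis, and it treats arbitrary complemented subspaces of $(\bigoplus l_\infty^n)_{l_1}$. Operators on $(\bigoplus l_1^n)_{c_0}$ were studied by Laustsen, Odell, Schlumprecht and Zs\'ak \cite{LOSZ}. For primariness of $l_\infty$-sums and related spaces see \cite{Wa} and \cite{AK26}.

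For the Tandori space our answer is complete. By Theorem \ref{ThmT}, its infinite-dimensional complemented subspaces are
$$
l_1,\quad \widetilde{l_1},\quad l_\infty,\quad l_1\oplus l_\infty,\quad \widetilde{l_1}\oplus l_\infty,\quad \widetilde{L_1}.
$$
The Ces\`aro space contains the space of measures on $[0,1]$ as a complemented subspace \cite[Theorem 14]{ALM}, so a list for it would have to include all complemented subspaces of $L_1$. Theorem \ref{ThmC} shows that only subspaces of $L_1$-spaces remain to be understood: a complemented subspace of $Ces_\infty$ which is not isomorphic to the whole space has the form $W$ or $W\oplus l_\infty$, where $W$ embeds into an $L_1$-space. In particular, $Ces_\infty$ is recognized among its complemented subspaces by a local condition. No weak$^*$ continuity of the projection is assumed.

By Theorem \ref{ThmG}, the summand $W$ satisfies Grothendieck's theorem whenever it has the $\pi$-property. We have not been able to decide whether $W$ is always complemented in an $L_1$-space, so the description for $Ces_\infty$ falls short of a full classification.

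Section 2 contains the notation and two lemmas on finitely additive measures, in the spirit of Rosenthal \cite{Ro}. In Section 3 we split off a maximal copy of $l_\infty$ by means of a spectral projection, a device going back to Edelstein and Wojtaszczyk \cite{EW}. Section 4 is devoted to $Ces_\infty$. As in \cite{LOSZ}, the absence of large pieces first gives approximate lattice bounds. We then turn these bounds into a linear factorization through $l_\infty$ with the help of Riesz products; this step is related to Bourgain's proof of the Dunford--Pettis property of $l_\infty(L_1)$ \cite{Bo}. Section 5 deals with $\widetilde{L_1}$. In Section 6 we prove Theorem \ref{ThmG} by an extremal argument with Gaussian vectors.

\section{Definitions and basic facts}

\subsection{Banach spaces and operators}
All spaces are real, operators are linear and bounded, $B_X$ is the closed unit ball of $X$, and $X\simeq Y$ means that $X$ and $Y$ are isomorphic. A space has the {\it $\pi$-property} if its identity is a pointwise limit of a bounded net of finite rank projections. It {\it satisfies Grothendieck's theorem} if every operator from it into $l_2$ is absolutely summing. By $K$ we denote Grothendieck's constant.

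We use the standard facts below; see \cite{AK06}, \cite{DJT}, \cite{DU}.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are isomorphic to complemented subspaces of each other and $X\simeq l_1(X)$ or $X\simeq l_\infty(X)$, then $X\simeq Y$ (Pe{\l}czy\'nski's decomposition method).
\item[(b)] An infinite-dimensional complemented subspace of $l_\infty$ is isomorphic to $l_\infty$. An operator on $l_\infty$ either is weakly compact, and then completely continuous, or is an isomorphism on some copy of $l_\infty$. Every operator from $l_\infty$ to $l_1$ is compact.
\item[(c)] $L_1$-spaces have cotype 2 with constant $\sqrt2$.
\item[(d)] If $(\nu_n)$ is a bounded sequence in $l_\infty^*$ and $\eta>0$, then there is an infinite $M\subset\N$ with $|\nu_n|(M\setminus\{n\})\le\eta$ for all $n\in M$ (Rosenthal's lemma).
\end{enumerate}

\subsection{Ces\`aro and Tandori spaces}
The spaces $Ces_\infty$ and $\widetilde{L_1}$ on $I=[0,1]$ or $I=[0,\infty)$, and the sequence space $\widetilde{l_1}$, are given by the norms
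$$
\sup_{0<x\in I}\frac1x\int_0^x|f(t)|\,dt,\qquad \int_I\esssup_{s\ge t}|f(s)|\,dt,\qquad \sum_{n=1}^\infty\sup_{k\ge n}|a_k|,
$$
respectively. Put $X_\infty=l_\infty(l_1)$ and $X_1=l_1(l_\infty)$. From \cite[Corollary 3 and Theorems 7, 8, 13]{ALM} and (a) we obtain
\begin{equation}\label{iso}
Ces_\infty\simeq\Big(\bigoplus_n l_1^n\Big)_{l_\infty}\simeq X_\infty,\qquad
\widetilde{L_1}\simeq X_1,\qquad
\widetilde{l_1}\simeq\Big(\bigoplus_n l_\infty^{2^n}\Big)_{l_1}\simeq l_1(\widetilde{l_1}).
\end{equation}
By Bourgain's theorem \cite{Bo}, $X_\infty$ has the Dunford--Pettis property. Hence its reflexive complemented subspaces are finite-dimensional.

An element of $l_\infty(E)$ is written as $x=(x(t))_{t\in\N}$, and $\supp x=\{t: x(t)\ne0\}$. For $A\subset\N$ we put $R_Ax=\chi_Ax$. If $T$ takes values in $X_\infty$, its $t$-th {\it row} is the operator $T_tx=(Tx)(t)$ with values in $l_1$. By (c), for every operator $T:X_\infty\to L_1(\mu)$ and disjoint sets $A_i$,
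\begin{equation}\label{cot}
\sum_i\|TR_{A_i}\|^2\le2\|T\|^2.
\end{equation}

\subsection{Two lemmas on measures}
A {\it measure} will mean a finite, nonnegative, finitely additive function on all subsets of $\N$. For example, $|y|$ is a measure for $y\in l_1$, and $A\mapsto\|\phi R_A\|$ is a measure for $\phi\in l_\infty(E)^*$.

\begin{lemma}\label{L1}
Let $\mathcal M$ be a set of measures of mass at most $M$, and let $\varepsilon>0$, $k\in\N$. Suppose there are no $m_1,\dots,m_k\in\mathcal M$ and disjoint sets $A_1,\dots,A_k$ with all $m_i(A_i)>\varepsilon$. Then some nonnegative linear combination $\mu$ of members of $\mathcal M$ has mass at most $k^2M^2/\varepsilon$ and satisfies $m(A)\le\mu(A)+2\varepsilon$ for all $m\in\mathcal M$ and $A\subset\N$.
\end{lemma}

\begin{proof}
Put $\Lambda=kM/\varepsilon$. As long as possible, choose $m_j\in\mathcal M$ and $B_j\subset\N$ with $m_j(B_j)>2\varepsilon+\Lambda\sum_{i<j}m_i(B_j)$. Then $m_i(B_j)\le\varepsilon/k$ for $i<j$. If $k$ steps could be made, the disjoint sets $A_i=B_i\setminus\bigcup_{i<j\le k}B_j$ would satisfy $m_i(A_i)>\varepsilon$. So the process stops earlier, and we take $\mu=\Lambda\sum m_i$.
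\end{proof}

\begin{lemma}\label{L2}
Let $\mathcal M_1\supset\mathcal M_2\supset\cdots$ be sets of measures of mass at most $M$, and let $\varepsilon>0$. Suppose that for every $k$ and every measure $\mu$ there are $m\in\mathcal M_k$ and $A$ with $m(A)>\varepsilon$ and $\mu(A)\le1$. Then there are disjoint sets $A_k$ and $m_k\in\mathcal M_k$, $k\in\N$, with $m_k(A_k)>\varepsilon/2$.
\end{lemma}

\begin{proof}
Call a set $B$ {\it $a$-large} if the assumption holds with $a$ in place of $\varepsilon$ and with $A\subset B$. Let $B$ be $a$-large, $0<\eta<a$, $k\in\N$ and $q>M/\eta$. Choose successively $m^j\in\mathcal M_k$ and $B^j\subset B$, $j\le q$, with $m^j(B^j)>a$ and $\sum_{i<j}m^i(B^j)\le\eta/q$. The sets $A^i=B^i\setminus\bigcup_{j>i}B^j$ are disjoint and $m^i(A^i)>a-\eta$.

One of the sets $B\setminus A^i$ is $(a-\eta)$-large. Indeed, suppose that this fails for each $i$, as witnessed by $k_i$ and $\mu_i$. Take $m\in\mathcal M_{\max k_i}$ and $A\subset B$ with $m(A)>a$ and $\sum_i\mu_i(A)\le1$. For some $i$ we have $m(A^i)\le\eta$, and then $A\setminus A^i$ contradicts the choice of $k_i$ and $\mu_i$. It remains to repeat this step for $k=1,2,\dots$, starting from $B=\N$, with numbers $\eta_k$ of sum $\varepsilon/2$.
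\end{proof}

Applying Lemma \ref{L2} to the measures $A\mapsto\|\phi TR_A\|$, $\|\phi\|\le1$, we get

\begin{corollary}\label{C1}
Let $T$ be an operator on $l_\infty(E)$ and $\varepsilon>0$. Either there is a measure $\mu$ such that $\|TR_A\|\le\varepsilon$ whenever $\mu(A)\le1$, or there is an operator $J:l_\infty\to l_\infty(E)$ with $\|J\|\le1$ and $\|TJe_n\|>\varepsilon/2$ for all $n$.
\end{corollary}

\section{On splitting off a copy of $l_\infty$}

For an operator $T$ defined on a Banach space $Y$, let $\beta(T)$ be the least constant such that
$$
\limsup_n\|TJe_n\|\le\beta(T)\limsup_n\|Je_n\|\quad\text{for all operators } J:l_\infty\to Y.
$$
This is a seminorm, $\beta(T)\le\|T\|$ and $\beta(ST)\le\beta(S)\beta(T)$.

\begin{proposition}\label{Psplit}
Suppose that an operator $S:Y\to Y$ factors through $l_\infty$ and $\beta(I-S)\le1/10$. Then $Y=W\oplus V$, where $W$ contains no copy of $l_\infty$, and $V$ is finite-dimensional or isomorphic to $l_\infty$.
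\end{proposition}

\begin{proof}
Let $\mathcal W$ be the ideal of weakly compact operators on $l_\infty$. First we check that
\begin{equation}\label{dist}
{\rm dist}(T,\mathcal W)\le2\beta(T)\quad\text{for every } T:l_\infty\to l_\infty.
\end{equation}
Let $\varepsilon>2\beta(T)$, and let $\nu_j\in l_\infty^*$ be the coordinates of $T$. Corollary \ref{C1} gives a measure $\mu$ with $|\nu_j|(A)\le\varepsilon+\|T\|\mu(A)$ for all $j$ and $A$. Truncate each $\nu_j$ to the order interval $[-\|T\|\mu,\|T\|\mu]$, which is weakly compact. The truncated functionals are the coordinates of an operator in $\mathcal W$ at distance at most $\varepsilon$ from $T$.

Now write $S=BA$ with $A:Y\to l_\infty$, $B:l_\infty\to Y$, and put $S_0=AB$. Since
$$
(S_0-S_0^2)^{m+1}=A\,(S-S^2)^m(I-S)\,B\quad\text{and}\quad\beta(S-S^2)\le0.11,
$$
\eqref{dist} shows that $S_0-S_0^2$ has spectral radius at most $0.11$ modulo $\mathcal W$. Members of $\mathcal W$ have compact squares, so an operator invertible modulo $\mathcal W$ is Fredholm. Thus, after complexification, the essential spectrum of $S_0$ lies in $\{z:|z-z^2|\le0.11\}$. The complement of this set is connected and contains the annulus $0.4\le|z|\le0.6$. Therefore the spectrum of $S_0$ in the annulus is finite, and so is that of $S$.

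Choose a circle $|z|=\rho$ in the annulus which misses the spectrum of $S$. The corresponding Riesz projection is real and gives a decomposition $Y=W\oplus V$ into $S$-invariant subspaces, with $S|_V$ invertible and $\|S^m|_W\|\le C(0.6)^m$. The identity of $V$ factors through $l_\infty$, so (b) applies to $V$. For every $J:l_\infty\to W$ and every $m$ we have
$$
(0.9)^m\limsup_n\|Je_n\|\le\limsup_n\|S^mJe_n\|\le C(0.6)^m\|J\|.
$$
Hence $Je_n\to0$, and $J$ is not an embedding.
\end{proof}

\section{Complemented subspaces of $Ces_\infty$}

\begin{theorem}\label{ThmC}
Let $Y$ be a complemented subspace of $Ces_\infty$. Then exactly one of the following holds:

(i) $Y\simeq Ces_\infty$;

(ii) $Y$ is isomorphic to a subspace of an $L_1$-space;

(iii) $Y\simeq W\oplus l_\infty$, where $W$ is isomorphic to a subspace of an $L_1$-space.

\noindent Case (i) occurs if and only if $Y$ contains the spaces $l_\infty^n(l_1^n)$ uniformly complemented, and case (ii) if and only if $Y$ contains no copy of $l_\infty$.
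\end{theorem}

By \eqref{iso} we may assume that $Y$ is the range of a nonzero projection $P$ on $X_\infty$. Call a set $A\subset\N$ {\it $(\varepsilon,k)$-bad} if there are $t\in\N$, disjointly supported $\psi_1,\dots,\psi_k\in B_{l_\infty}$, and $x_1,\dots,x_k\in B_{X_\infty}$ supported in $A$, such that
$$
\psi_i(P_tx_i)>\varepsilon,\qquad i=1,\dots,k.
$$
There are two possibilities.
\begin{enumerate}
\item[(I)] There is $\varepsilon>0$ such that for every $k$ and every measure $\mu$ some $(\varepsilon,k)$-bad set $A$ has $\mu(A)\le1$.
\item[(II)] For every $\varepsilon>0$ there are $k$ and a measure $\mu$ such that no set $A$ with $\mu(A)\le1$ is $(\varepsilon,k)$-bad.
\end{enumerate}

\begin{proposition}\label{PI}
If (I) holds, then $Y\simeq X_\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal M_k$ consist of the measures $A\mapsto\frac1r\sum_{i=1}^r\|\psi_iP_tR_A\|$, where $r\ge k$, $t\in\N$, and the $\psi_i\in B_{l_\infty}$ are disjointly supported. By Lemma \ref{L2} there are disjoint sets $A_j$ and $m_j\in\mathcal M_j$ with $m_j(A_j)>\varepsilon/2$. Each term in the average $m_j(A_j)$ is at most $\|P\|$, so at least $j\varepsilon/(4\|P\|)$ terms exceed $\varepsilon/4$. Thus $A_j$ is $(\varepsilon/4,k_j)$-bad with $k_j\to\infty$.

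We select inductively sets $A_{j_n}$, together with their rows $t_n$ and with $n$ of their pairs, denoted by $(\psi_{n,i},x_{n,i})$, $i\le n$. At the same time we shrink an infinite set $M$ of indices still available. At step $n$ take $j_n\in M$ with $k=k_{j_n}$ large, and choose $n$ of the $k$ pairs at random. Since $\sum_i|\psi_i(y)|\le\|y\|$ for $y\in l_1$, the expectation of
$$
\sum_{i\le n}\ \sum_{l\le n}\ \sum_{i'\le l,\ (l,i')\ne(n,i)}|\psi_{n,i}(P_{t_n}x_{l,i'})|
$$
is at most $2n^3\|P\|/(k-1)$. So we can make this sum smaller than $\varepsilon/16$. Next, split $M\setminus\{j_n\}$ into sufficiently many infinite parts. By \eqref{cot} we can replace $M$ by one of them in such a way that $\|P_{t_n}R_B\|\le\varepsilon/16$ for $B=\bigcup_{j\in M}A_j$.

Let $F=(\bigoplus l_1^n)_{l_\infty}$. Define contractions $u:F\to X_\infty$ and $v:X_\infty\to F$ by
$$
uc=\sum_{n}\sum_{i\le n}c_{n,i}x_{n,i},\qquad (vx)_{n,i}=\psi_{n,i}(x(t_n)),
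$$
where the first sum is taken coordinatewise. Then $vPu$ differs by at most $\varepsilon/8$ from a diagonal operator whose entries exceed $\varepsilon/4$. Hence it is invertible, and $Y$ contains a complemented copy of $F\simeq X_\infty$. Now apply (a).
\end{proof}

\begin{proposition}\label{PII}
If (II) holds, then there is an operator $S:Y\to Y$ which factors through $l_\infty$ and satisfies $\beta(I-S)\le1/10$.
\end{proposition}

\begin{proof}
Put $\eta=1/(70\|P\|^3)$.

{\it Step 1: a lattice bound.} Take $k$ and $\mu$ from (II) for $\varepsilon=\eta$. For fixed $t$, Lemma \ref{L1} applies to the measures $|P_tx|$ with $x\in B_{X_\infty}$ and $\mu(\supp x)\le1/k$, because a union of $k$ such supports is not $(\eta,k)$-bad. We obtain $g(t)\in l_1$ of norm at most $k^2\|P\|^2/\eta$. So there is $g\in X_\infty$ with
\begin{equation}\label{lb}
\|(|Px|-g)_+\|\le2\eta\quad\text{whenever } \|x\|\le1 \text{ and } \mu(\supp x)\le1/k.
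\end{equation}
Increasing $g$, we may assume that all its coordinates are positive.

{\it Step 2: linearization.} Suppose that for every $\tau\in\N$ a finite partition $\mathcal P(\tau)$ of $\N$ into nonempty sets is given. Define an operator on $X_\infty$ by
$$
(Ex)(\tau)=\sum_{D\in\mathcal P(\tau)}\Big(\sum_{s\in D}x(\tau)_s\Big)\frac{\chi_D\,g(\tau)}{\|\chi_D\,g(\tau)\|}.
$$
Then $\|E\|=1$. Moreover, $E(hg)=h'g$, where $h'(\tau)$ is the conditional expectation of $h(\tau)$ with respect to $\mathcal P(\tau)$ and the weight $g(\tau)$. If each partition has at most $d$ members, we say that $E$ has order $d$. In this case $E$ factors through $l_\infty(l_1^d)$, hence through $l_\infty$ with constant $d$.

Put $\eta'=\eta/(8\|g\|)$, take $k'$ and $\mu'$ from (II) for $\varepsilon=\eta'$, and put $C=k'^2\|P\|^2/\eta'$. Fix an integer $m$ with $4\|g\|C<\eta\sqrt m$. We claim that for each $t$ there is $E^{(t)}$ of order $2^m$ such that
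\begin{equation}\label{lin}
\|P_t(I-E^{(t)})x\|\le\eta\quad\text{whenever } |x|\le g \text{ and } \mu'(\supp x)\le1/m.
\end{equation}

Suppose that this fails for some $t$. Let $E_0$ correspond to the trivial partitions. Given $E_{i-1}$ of order $2^{i-1}$, $i\le m$, we find $x_i$ violating \eqref{lin} for $E_{i-1}$. By convexity we may take $x_i=R_{A_i}(\sigma_ig)$, where $\sigma_i$ has values $\pm1$ and $\mu'(A_i)\le1/m$. Refining the partitions by the level sets of $\sigma_i$, we get $E_i$. Write $(I-E_{i-1})x_i=2h_ig$, and choose $f_i\in B_{l_\infty}$ with $2f_i(P_t(h_ig))>\eta$.

We have $|h_i|\le1$, and for each $\tau$ the functions $h_1(\tau),\dots,h_m(\tau)$ are martingale differences with respect to the weight $g(\tau)$. Let $r_1,\dots,r_m$ be independent random signs and $A=\bigcup A_i$. The Riesz product
$$
\Phi=R_A\Big(g\prod_{i=1}^m(1+r_ih_i)\Big)
$$
is nonnegative, and $\|\Phi(\tau)\|=\|g(\tau)\|$ for $\tau\in A$. Thus $\|\Phi\|\le\|g\|$. Also $\E\,r_i\Phi=h_ig$.

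The set $A$ is not $(\eta',k')$-bad. So Lemma \ref{L1} gives a nonnegative $a\in l_1$, $\|a\|\le C$, such that $\|(|P_tx|-a)_+\|\le2\eta'$ for all $x\in B_{X_\infty}$ supported in $A$. Since $\E|\sum_ir_if_i|\le\sqrt m$ at each coordinate, we get
$$
m\eta<2\sum_if_i(P_t(h_ig))=2\,\E\Big(\sum_ir_if_i\Big)(P_t\Phi)\le2\|g\|\big(C\sqrt m+2\eta'm\big)<m\eta .
$$
This contradiction proves the claim.

{\it Step 3.} Let $U:X_\infty\to X_\infty$ have the rows $U_t=P_tE^{(t)}$. Then $\|U\|\le\|P\|$, and $U$ factors through $l_\infty(l_\infty)\simeq l_\infty$. Put $S=PU|_Y$.

Let $J:l_\infty\to Y$, let $y_n=Je_n$, and assume that $\|y_n\|\le1$. Put $A_n=\{t:\|y_n(t)\|>\eta\}$. By (c), $\sum_n\|y_n(t)\|^2\le2\|J\|^2$ for each $t$. Hence each $t$ lies in a bounded number of the sets $A_n$, and so $\mu(A_n)\to0$ and $\mu'(A_n)\to0$. Since $\|y_n-PR_{A_n}y_n\|\le\eta\|P\|$, \eqref{lb} gives $\|(|y_n|-g)_+\|\le3\|P\|\eta$ for large $n$.

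Let $y_n'$ be the truncation of $R_{A_n}y_n$ to the order interval $[-g,g]$. For large $n$ we have $\|y_n-y_n'\|\le3\|P\|\eta$ and, by \eqref{lin}, $\|(P-U)y_n'\|\le\eta$. Consequently,
$$
\|y_n-Sy_n\|=\|P(P-U)y_n\|\le\|P\|\big(\eta+6\|P\|^2\eta\big)\le1/10.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
By Propositions \ref{Psplit}--\ref{PII}, either $Y\simeq X_\infty$, or $Y\simeq W$, or $Y\simeq W\oplus l_\infty$, where $W$ is the range of a projection $Q$ on $X_\infty$ and contains no copy of $l_\infty$.

We show that such a space $W\ne\{0\}$ embeds into an $L_1$-space. By (b), $QJe_n\to0$ for every $J:l_\infty\to X_\infty$. So Corollary \ref{C1} gives a measure $\mu$ such that $\|QR_A\|\le1/4$ whenever $\mu(A)\le1$. Let $y\in W$, $\|y\|=1$, and put $A=\{t:\|y(t)\|>1/(4\|Q\|)\}$. Then $\|QR_Ay\|\ge3/4$, and hence $\mu(A)>1$. Thus the lattice seminorm $x\mapsto\int\|x(t)\|\,d\mu(t)$ is equivalent on $W$ to the norm. It is additive on the positive cone of $X_\infty$, so by Kakutani's theorem the associated completion is an $L_1$-space.

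Finally, suppose that $W\oplus l_\infty$ contains the spaces $l_\infty^n(l_1^n)$ uniformly complemented. By \eqref{cot}, the $W$-component of the embedding has norm $O(n^{-1/2})$ on one of the $n$ summands $l_1^n$. Then the identities of the spaces $l_1^n$ factor uniformly through $l_\infty$, which is false. As $X_\infty$ does contain these spaces, and $l_\infty$ does not embed into an $L_1$-space, the remaining assertions follow.
\end{proof}

\section{Complemented subspaces of $\widetilde{L_1}$}

\begin{theorem}\label{ThmT}
Every infinite-dimensional complemented subspace of $\widetilde{L_1}$ is isomorphic to exactly one of the spaces
$$
l_1,\quad \widetilde{l_1},\quad l_\infty,\quad l_1\oplus l_\infty,\quad \widetilde{l_1}\oplus l_\infty,\quad \widetilde{L_1},$$
and all six occur.
\end{theorem}

We work in $X_1$. Let $\iota_t:l_\infty\to X_1$ be the embedding of the $t$-th summand, and let $Q_m$ be the projection onto the first $m$ summands. If $B\subset X_1$ is the range of a weakly null sequence, or the image of $B_{l_\infty}$ under an operator, then
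\begin{equation}\label{tail}
\lim_{m\to\infty}\ \sup_{x\in B}\|(I-Q_m)x\|=0.
\end{equation}
Otherwise, a sequence of norm one functionals supported on disjoint groups of summands would define an operator $X_1\to l_1$ mapping $B$ to a set that is not relatively compact. This contradicts the Schur property of $l_1$ or (b).

\begin{proposition}\label{PT}
Let $P$ be a projection on $X_1$ and $\varepsilon>0$. If $\beta((I-Q_m)P)>\varepsilon$ for all $m$, then $P(X_1)\simeq X_1$.
\end{proposition}

\begin{proof}
Fix $m$ and put $T=(I-Q_m)P$. We claim that there is $J:l_\infty\to X_1$ with $\|J\|\le1$ and $\|TJe_n\|>\varepsilon/4$ for all $n$. If not, Corollary \ref{C1} gives measures $\mu_t$ such that $\|T\iota_tR_A\|\le\varepsilon/2$ whenever $\mu_t(A)\le1$. Let $y_n=J'e_n$ for some $J':l_\infty\to X_1$. For fixed $t$, the sums $\sum_n|y_n(t)_s|$ are bounded uniformly in $s$. Hence $\mu_t\{s:|y_n(t)_s|>\eta\}\to0$ for each $\eta>0$, and so
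$$
\|T\iota_ty_n(t)\|\le\frac{\varepsilon}{2}\,\|y_n(t)\|+o(1)\quad\text{as } n\to\infty.
$$
Summing over $t$ and using \eqref{tail}, we get $\beta(T)\le\varepsilon/2$, a contradiction.

By the claim and \eqref{tail}, there are $m_1<m_2<\cdots$ and contractions $J_k:l_\infty\to X_1$ with
$$
\|(I-Q_{m_{k+1}})PJ_k\|\le\varepsilon/100,\qquad \|(Q_{m_{k+1}}-Q_{m_k})PJ_ke_n\|>\varepsilon/5 .
$$
Choose norm one functionals $\phi_{k,n}$, supported on the summands $m_k<t\le m_{k+1}$, with $\phi_{k,n}(PJ_ke_n)>\varepsilon/5$. Put $\nu^{lk}_n=\phi_{l,n}PJ_k\in l_\infty^*$. We shall find infinite sets $M_k\subset\N$ such that
\begin{equation}\label{off}
|\nu_n^{kk}|(M_k\setminus\{n\})\le\frac{\varepsilon}{100}\ \ (n\in M_k),\qquad
|\nu_n^{lk}|(M_k)\le\frac{2^{-l}\varepsilon}{100}\ \ (n\in M_l,\ l<k).
\end{equation}

The first condition is provided by (d), and both conditions are preserved when the sets are shrunk. At stage $k$ we treat $l=1,\dots,k-1$ in turn. Put $\eta=2^{-l}\varepsilon/100$ and split $M_k$ into more than $(k+1)\|P\|/\eta$ infinite parts. For each $n\in M_l$, one of the parts has $|\nu_{n'}^{lk}|$-measure at most $\eta$ both for $n'=n$ and for the first $k$ elements $n'$ of $M_l$. Some part serves for infinitely many $n$. We replace $M_k$ by this part, and $M_l$ by these $n$ together with its first $k$ elements. After all stages the sets $M_l$ are still infinite, and \eqref{off} holds.

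Let $F=(\bigoplus_kl_\infty(M_k))_{l_1}$, which is isometric to $X_1$. Define contractions $u:F\to X_1$ and $v:X_1\to F$ by $u(z_k)=\sum_kJ_kz_k$ and $vx=(\phi_{k,n}(x))_{k\in\N,\,n\in M_k}$. On each summand of $F$, and hence on $F$, the operator $vPu$ differs by at most $3\varepsilon/100$ from a diagonal operator whose entries exceed $\varepsilon/5$. So it is invertible, and (a) completes the proof.
\end{proof}

The classification of the complemented subspaces of $\widetilde{l_1}$, which enters the next result, goes back to \cite[Section 8]{BCLT}. We derive it here from Theorem \ref{ThmC}.

\begin{proposition}\label{Psep}
An infinite-dimensional complemented subspace $W$ of $X_1$ containing no copy of $l_\infty$ is isomorphic to $l_1$ or to $\widetilde{l_1}$.
\end{proposition}

\begin{proof}
Let $P$ be a projection onto $W$. By (b), the operators $P\iota_t$ are weakly compact and completely continuous. By \eqref{tail}, $P$ is completely continuous. So $W$ has the Schur property, and each $P\iota_t$ is compact.

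A compact subset of $l_\infty^*$ lies in $L_1(\mu)$ for some measure $\mu$, and there it is uniformly approximated by conditional expectations with respect to finite partitions. Hence there are norm one projections $E_t$ on $l_\infty$, with ranges isometric to some $l_\infty^{n_t}$, such that $\|P\iota_t(I-E_t)\|\le1/2$. For $E=\bigoplus E_t$ the operator $PE|_W$ is invertible on $W$. We may therefore assume that $W$ is complemented in $D=(\bigoplus l_\infty^{2^n})_{l_1}\simeq\widetilde{l_1}$. Then $W^*$ is complemented in $X_\infty$, and Theorem \ref{ThmC} applies to it.

Suppose first that $W^*\simeq X_\infty$. Then $W^*$ contains the spaces $l_1^n$ uniformly complemented. So $W$, and each of its subspaces of finite codimension, contains all $l_\infty^n$ almost isometrically. By a gliding hump argument, we find in $W$ uniform copies of the spaces $l_\infty^{2^n}$ which are small perturbations of subspaces supported on disjoint groups of summands of $D$. Since $l_\infty^{2^n}$ is 1-injective, they span a complemented copy of $D$. By (a), $W\simeq\widetilde{l_1}$.

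Otherwise $W^*$ is isomorphic to $W_0$ or to $W_0\oplus l_\infty$, with $W_0$ a subspace of an $L_1$-space. If $W_0$ were not reflexive, it would contain a complemented copy of $l_1$ (Kadec--Pe{\l}czy\'nski). Then $W$ would contain $c_0$ (Bessaga--Pe{\l}czy\'nski), contrary to the Schur property. So $W_0$ is reflexive, hence finite-dimensional, and $W^*\simeq l_\infty$. Being complemented in the separable dual space $D$, the space $W$ has the Radon--Nikodym property and is complemented in $W^{**}\simeq l_\infty^*$. By the Lewis--Stegall theorem \cite{LS}, a complemented subspace of an $L_1$-space with the Radon--Nikodym property is isomorphic to some $l_1(\Gamma)$. Thus $W\simeq l_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmT}]
Let $Y=P(X_1)$ be infinite-dimensional and not isomorphic to $X_1$. By Proposition \ref{PT}, $\beta((I-Q_m)P)\le1/(10\|P\|)$ for some $m$. The operator $S=PQ_m|_Y$ factors through $l_\infty$, and $\beta(I-S)\le1/10$. Propositions \ref{Psplit} and \ref{Psep} show that $Y$ is isomorphic to one of the first five spaces in the list. All six are clearly complemented in $X_1$.

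It remains to distinguish them. Only $l_1$ and $\widetilde{l_1}$ are separable, and $\widetilde{l_1}$ has no finite cotype. By Theorem \ref{ThmC}, $\widetilde{l_1}$ is therefore not isomorphic to a complemented subspace of $X_\infty$. This separates $l_1$, $l_\infty$ and $l_1\oplus l_\infty$ from the other three spaces, and $l_1\oplus l_\infty\not\simeq l_\infty$ by (b). Finally, suppose that $X_1=W\oplus V$ with $W$ separable and $V\simeq l_\infty$. By \eqref{tail}, for large $t$ the identity of the $t$-th summand is within $1/2$ of an operator factoring through $W$. This is impossible.
\end{proof}

The proof also gives a stronger form of the non-isomorphism theorem of \cite{ALM} and \cite{CM}.

\begin{corollary}
Up to isomorphism, the only infinite-dimensional spaces complemented both in $Ces_\infty$ and in $\widetilde{L_1}$ are $l_1$, $l_\infty$ and $l_1\oplus l_\infty$.
\end{corollary}

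\section{On Grothendieck's theorem in complemented subspaces}

We return to the summand $W$ from Theorem \ref{ThmC}. An embedding into an $L_1$-space does not imply Grothendieck's theorem, and $Ces_\infty$ itself fails that theorem, since it contains $c_0$. Nevertheless, we have the following result.

\begin{theorem}\label{ThmG}
Let $W$ be a complemented subspace of $Ces_\infty$ which contains no copy of $l_\infty$ and has the $\pi$-property. Then $W$ satisfies Grothendieck's theorem.
\end{theorem}

We deduce it from a statement about an arbitrary finite-dimensional Banach lattice $L=(\mathbb R^\Sigma,\|\cdot\|)$. We shall use Krivine's theorem \cite[Theorem 1.f.14]{LT}: for a square integrable random vector $x$ in $L$ and an operator $T$ on $L$,
\begin{equation}\label{kr}
\big\|(\E|Tx|^2)^{1/2}\big\|\le K\|T\|\,\big\|(\E|x|^2)^{1/2}\big\|.
\end{equation}

\begin{proposition}\label{PG}
Let $P$ be a projection from $L$ onto $Z$ with $\|P\|\le\lambda$. Suppose that, for some functions $\kappa$ and $n$ on $(0,\infty)$, the following conditions hold.

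(U) For every $\eta>0$ there is $g_\eta\ge0$ in $L$ with $\|g_\eta\|\le\kappa(\eta)$ and $B_Z\subset[-g_\eta,g_\eta]+\eta B_L$.

(E) For every $\tau>0$, a composition of contractions $l_2\to L\to l_2$ has at most $n(\tau)$ singular numbers greater than $\tau$.

\noindent Then $\pi_1(u)\le C\|u\|$ for all $u:Z^*\to l_2$, where $C$ depends only on $\lambda$, $\kappa$ and $n$.
\end{proposition}

\begin{proof}
For an operator $w$ from a Hilbert space into $L$, define $s(w)\in L$ by $s(w)_\sigma=\|w^*e_\sigma\|$. Let $H$ be the maximum of $\|s(w)\|$ over all contractions $w$ with values in $Z$. It is finite and attained, because $\dim Z<\infty$. If $u=w^*:Z^*\to l_2$, then
$$
uy=\sum_\sigma(P^*y)_\sigma\,w^*e_\sigma .
$$
So $u$ factors through $l_1$ with constant $\lambda H\|u\|$, and $\pi_1(u)\le K\lambda H\|u\|$ by Grothendieck's theorem for $l_1$. It is therefore enough to bound $H$.

{\it Step 1: a Hilbertian majorant.} Let $\eta_0=1/(2\lambda)$. Applying (U) and $P$ repeatedly, we get $B_Z\subset P[-2g_{\eta_0},2g_{\eta_0}]$. Let $f\in B_{L^*}$. The operator $x\mapsto fP(2g_{\eta_0}x)$ from $l_\infty(\Sigma)$ to $l_1(\Sigma)$ has norm at most $2\lambda\kappa(\eta_0)$. By Grothendieck's factorization theorem there is a probability vector $p$ such that the operator $v_f:Z\to l_2(\Sigma)$, $v_fz=fz/\sqrt p$, satisfies
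\begin{equation}\label{maj}
\sum_\sigma|f_\sigma z_\sigma|\le\|v_fz\|,\qquad \|v_f\|\le c:=2K\lambda\kappa(\eta_0).
\end{equation}
Put $n_1(\tau)=n(\tau/(c\lambda))$. By (E), for a contraction $w$ with values in $Z$ the operator $v_fw=v_fPw$ has at most $n_1(\tau)$ singular numbers greater than $\tau$.

{\it Step 2: the nonlinear part is negligible.} Fix a contraction $w:l_2^d\to Z$ with $\|s(w)\|=H$. Put $g=s(w)/H$, so that $\|g\|=1$ and $(w\theta)_\sigma=Hg_\sigma\langle\theta,b_\sigma\rangle$ with unit vectors $b_\sigma$. For a standard Gaussian vector $\gamma$ in $l_2^d$ put
$$
G_\sigma=\langle\gamma,b_\sigma\rangle,\qquad \xi_\sigma=\sqrt e\,\sin G_\sigma-G_\sigma,\qquad h=(\E|P(g\xi)|^2)^{1/2}.
$$
Then $gG\in Z$ and $\E\,\xi_\sigma\xi_{\sigma'}=q(\rho_{\sigma\sigma'})$, where $\rho_{\sigma\sigma'}=\langle b_\sigma,b_{\sigma'}\rangle$ and $q(x)=\sinh x-x$. We claim that for every $\varepsilon>0$ there is $H_0=H_0(\varepsilon,\lambda,\kappa,n)$ such that
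\begin{equation}\label{small}
H\ge H_0\quad\Longrightarrow\quad\|h\|\le\varepsilon .
\end{equation}

Let $\tau,\eta,\delta>0$, $N_1=n_1(\tau)$ and $D=\{\sigma:g_\sigma<\delta(g_\eta)_\sigma\}$. Define $w':L_2(\gamma)\to L$ by $w'\zeta=\chi_{\Sigma\setminus D}\,g\,\E(\xi\zeta)$. We apply \eqref{kr} to $\chi_Dg\xi$, and the definition of $H$ to $Pw'$. Since $\E\,\xi_\sigma^2<1$, this gives
\begin{equation}\label{h}
\|h\|\le K\lambda\delta\kappa(\eta)+\lambda H\|w'\|.
\end{equation}

To estimate $\|w'\|$, take $f\in B_{L^*}$ and put $a=\chi_{\Sigma\setminus D}fg$. Then $\sum|a_\sigma|\le1$ and $\|w'^*f\|^2=\sum a_\sigma a_{\sigma'}q(\rho_{\sigma\sigma'})$. By Step 1, there is a subspace $F\subset l_2^d$ with $\dim F\le N_1$ such that
$$
\sum_\sigma|a_\sigma\langle\theta,b_\sigma\rangle|\le\frac\tau H\,\|\theta\|\quad\text{for }\theta\perp F.
$$
Write $b_\sigma=b'_\sigma+b''_\sigma$ with $b'_\sigma\in F$ and $b''_\sigma\perp F$, and accordingly $\rho=\rho'+\rho''$. The matrix $(a_\sigma a_{\sigma'}\rho''_{\sigma\sigma'})$ has norm at most $\tau^2/H^2$ from $l_\infty$ to $l_1$. Entrywise we have $q(\rho)-q(\rho')=\rho''\psi$, where
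$$
\psi=\sum_{j=3,5,\dots}\frac1{j!}\sum_{i=0}^{j-1}\rho^i(\rho')^{j-1-i}.
$$
By Schur's product theorem $\psi$ is positive semidefinite, and its diagonal entries are at most $\cosh1-1<1$. Grothendieck's inequality and the estimate $|q(x)|\le|x|^3$ for $|x|\le1$ yield
$$
\|w'^*f\|^2\le\frac{K\tau^2}{H^2}+\Big(\sum_\sigma|a_\sigma|\,\|b'_\sigma\|^3\Big)^2 .
$$

Apply (U) to the images under $w$ of an orthonormal basis of $F$. We get $Hg_\sigma\|b'_\sigma\|\le N_1(g_\eta)_\sigma+r_\sigma$, where $r\ge0$ and $\|r\|\le N_1\eta$. Let $\sigma\notin D$ and $g_\sigma>0$. Then either $\|b'_\sigma\|\le2N_1/(\delta H)$, or $\|b'_\sigma\|^3\le\|b'_\sigma\|\le2r_\sigma/(Hg_\sigma)$. Hence
$$
H\|w'\|\le\sqrt K\,\tau+\frac{8N_1^3}{\delta^3H^2}+2N_1\eta .
$$
Choosing first $\tau$, then $\eta$, then $\delta$ small, and finally $H_0$ large, we obtain \eqref{small} from \eqref{h}.

{\it Step 3: a contradiction to (E).} Fix an integer $N$ such that
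\begin{equation}\label{N}
\frac N4>\frac N{16}+(6\lambda^2c)^2\,n_1\Big(\frac1{24\lambda^2}\Big).
\end{equation}
Put $\delta_1=1/(16K\lambda)$ and $\varepsilon=\delta_1^45^{-N}$, and suppose that $H\ge H_0(\varepsilon,\lambda,\kappa,n)$.

Let $G^1,\dots,G^N$ be independent copies of $G$, and put $G^\theta=\sum\theta_jG^j$ for $\theta\in l_2^N$. If $\|\theta\|=1$, then $G^\theta$ is distributed as $G$. The vector $\Psi^\theta=\sqrt e\,P(g\sin G^\theta)$ has norm at most $2\lambda$, and $\Psi^\theta-gG^\theta$ is distributed as $P(g\xi)$. Take a $1/2$-net $\Theta$ in the unit sphere of $l_2^N$ with at most $5^N$ points, and consider the random set
$$
B=\{\sigma:\ |\Psi^\theta_\sigma-g_\sigma G_\sigma^\theta|\le g_\sigma\ \text{ for all }\theta\in\Theta\}.
$$
For $\theta\in\Theta$ we have $\|\chi_BgG^\theta\|\le2\lambda+1$. So the random linear operator $w'':l_2^N\to Z$, $w''\theta=P(\chi_BgG^\theta)$, has norm at most $6\lambda^2$.

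Put $p_\sigma=\mathbb P(\sigma\notin B)$. By Markov's inequality, $g_\sigma p_\sigma\le5^Nh_\sigma$. Moreover,
$$
\big(\E\,\chi_{\{\sigma\notin B\}}|G^j_\sigma|^2\big)^{1/2}\le(3p_\sigma)^{1/4}\le2(\delta_1+\delta_1^{-3}p_\sigma).
$$
Since $gG^j-w''e_j=P(\chi_{\Sigma\setminus B}\,gG^j)$, it follows from \eqref{kr} and \eqref{small} that
$$
\big\|(\E|gG^j-w''e_j|^2)^{1/2}\big\|\le2K\lambda(\delta_1+\delta_1^{-3}5^N\varepsilon)=\frac14 .
$$
Choose $f\ge0$ in $B_{L^*}$ with $\sum f_\sigma g_\sigma=1$. By \eqref{maj},
$$
\E\|v_fw''e_j\|\ge\sqrt{2/\pi}-1/4>1/2,\qquad j=1,\dots,N.
$$
So, for some outcome, the square of the Hilbert--Schmidt norm of $v_fw''$ is at least $N/4$. But $\|v_fw''\|\le6\lambda^2c$, and at most $n_1(1/(24\lambda^2))$ singular numbers of this operator exceed $1/4$. This contradicts \eqref{N}. Therefore $H<H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmG}]
Regard $W$ as a complemented subspace of $X_\infty=l_1(c_0)^*$. By Theorem \ref{ThmC} it has cotype 2. Let $F$ run over the ranges of the projections given by the $\pi$-property. It suffices to show that $\pi_1(u)\le C\|u\|$ for all $u:F\to l_2$, with $C$ independent of $F$.

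The spaces $F$ are uniformly complemented in $X_\infty$. By local reflexivity, the restriction maps $l_1(c_0)\to F^*$ have uniformly bounded right inverses. Truncating coordinates, we see that $F^*$ is uniformly isomorphic to a uniformly complemented subspace $Z$ of some $L=l_1^a(l_\infty^b)$. We verify the conditions of Proposition \ref{PG}.

Suppose that $z_1,\dots,z_k\in B_Z$ have norm greater than $\varepsilon$ on disjoint groups of summands of $L$. The corresponding norming functionals $\phi_i$ satisfy $\|\sum\pm\phi_i\|\le1$ and $\|\phi_i|_Z\|>\varepsilon$. So the cotype 2 constant of $Z^*$ bounds $k$ in terms of $\varepsilon$. Lemma \ref{L1}, applied to the measures $(\|z(t)\|)_{t\le a}$, gives numbers $\mu_t\ge0$ with
$$
\sum_t(\|z(t)\|-\mu_t)_+\le2\varepsilon\quad\text{for all } z\in B_Z,
$$
and with $\sum\mu_t$ bounded independently of $F$. The vector equal to $\mu_t$ at all coordinates of the $t$-th summand gives (U).

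If (E) did not hold uniformly in $a$ and $b$, the spaces $l_2^m$ would be uniformly complemented in $X_\infty$. Then $(\bigoplus l_2^m)_{l_\infty}$, and hence $l_2$, would be complemented in $l_\infty(X_\infty)\simeq X_\infty$. This contradicts the Dunford--Pettis property.
\end{proof}

By a theorem of Lindenstrauss and Pe{\l}czy\'nski \cite{LP}, a space with an unconditional basis which satisfies Grothendieck's theorem is isomorphic to $l_1$. Thus Theorems \ref{ThmC} and \ref{ThmG} give

\begin{corollary}
Every complemented subspace of $Ces_\infty$ with a Schauder basis embeds into $L_1[0,1]$ and satisfies Grothendieck's theorem. If the basis is unconditional, the subspace is isomorphic to $l_1$.
\end{corollary}

\begin{remark}
The $\pi$-property was needed only to make the constant $H$ finite in advance, and we do not know whether it can be omitted. Neither do we know whether the space $W$ in Theorem \ref{ThmC} is always complemented in an $L_1$-space. This does not follow formally from Theorem \ref{ThmG}, since Kisliakov and Pisier constructed spaces which satisfy Grothendieck's theorem and are not $\mathcal L_1$-spaces (see \cite{Pi}).
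\end{remark}

\begin{thebibliography}{99}
\bibitem{AK26} A. Acuaviva and T. Kania, {\it Primariness and the primary factorisation property}, arXiv:2605.21711.
\bibitem{AK06} F. Albiac and N. J. Kalton, {\it Topics in Banach Space Theory}, Springer, New York, 2006.
\bibitem{ALM} S. V. Astashkin, K. Le\'snik and L. Maligranda, {\it Isomorphic structure of Ces\`aro and Tandori spaces}, Canad. J. Math. 71 (2019), 501--532. The numbering used here is that of the arXiv version of December 2015.
\bibitem{Bo} J. Bourgain, {\it On the Dunford--Pettis property}, Proc. Amer. Math. Soc. 81 (1981), 265--272.
\bibitem{BCLT} J. Bourgain, P. G. Casazza, J. Lindenstrauss and L. Tzafriri, {\it Banach spaces with a unique unconditional basis, up to permutation}, Mem. Amer. Math. Soc. 54 (1985), no. 322.
\bibitem{CM} P. Cembranos and J. Mendoza, {\it $\ell_\infty(\ell_1)$ and $\ell_1(\ell_\infty)$ are not isomorphic}, J. Math. Anal. Appl. 341 (2008), 295--297.
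\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely Summing Operators}, Cambridge Univ. Press, 1995.
\bibitem{DU} J. Diestel and J. J. Uhl, {\it Vector Measures}, Amer. Math. Soc., Providence, 1977.
\bibitem{EW} I. S. Edelstein and P. Wojtaszczyk, {\it On projections and unconditional bases in direct sums of Banach spaces}, Studia Math. 56 (1976), 263--276.
\bibitem{JKS} W. B. Johnson, T. Kania and G. Schechtman, {\it Closed ideals of operators on and complemented subspaces of Banach spaces of functions with countable support}, Proc. Amer. Math. Soc. 144 (2016), 4471--4485.
\bibitem{LOSZ} N. J. Laustsen, E. Odell, Th. Schlumprecht and A. Zs\'ak, {\it Dichotomy theorems for random matrices and closed ideals of operators on $(\bigoplus\ell_1^n)_{c_0}$}, J. London Math. Soc. 86 (2012), 235--258.
\bibitem{LS} D. R. Lewis and C. Stegall, {\it Banach spaces whose duals are isomorphic to $l_1(\Gamma)$}, J. Funct. Anal. 12 (1973), 177--187.
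\bibitem{Li} J. Lindenstrauss, {\it On complemented subspaces of $m$}, Israel J. Math. 5 (1967), 153--156.
\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, {\it Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. 29 (1968), 275--326.
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II. Function Spaces}, Springer, Berlin, 1979.
\bibitem{Pe} A. Pe{\l}czy\'nski, {\it Projections in certain Banach spaces}, Studia Math. 19 (1960), 209--228.
\bibitem{Pi} G. Pisier, {\it Factorization of Linear Operators and Geometry of Banach Spaces}, CBMS Regional Conf. Ser. in Math. 60, Amer. Math. Soc., Providence, 1986.
\bibitem{Ro} H. P. Rosenthal, {\it On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.
\bibitem{Wa} H. M. Wark, {\it The $l^\infty$ direct sum of $L^p$ $(1<p<\infty)$ is primary}, J. London Math. Soc. 75 (2007), 176--186.
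\end{thebibliography}

\end{document}
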